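\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Urysohn width of mean convex boundaries]{Urysohn Width of Mean Convex Boundaries of 3-Manifolds with Nonnegative Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a compact 3-manifold has nonnegative scalar curvature and boundary mean curvature at least $2$, then its boundary has intrinsic Urysohn 1-width at most $4\pi/3$. No topological hypothesis is needed. Wu had obtained the bound $9\pi/2$ for simply connected boundaries, and the unit ball shows that no bound below $\pi$ is possible. We prove the optimal bound $\pi$, with rigidity, for boundary spheres that are nearly round or suitably symmetric.
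\end{abstract}

\maketitle

\section{Introduction}

Gromov \cite{Gr18} asked how the geometry of a closed manifold is restricted if it bounds a manifold with nonnegative scalar curvature $R$ and large mean curvature $H$. For spheres of positive Gauss curvature, Shi and Tam \cite{ShT} proved that the total mean curvature of a mean convex fill-in with $R\ge0$ is at most that of the convex Euclidean fill-in, with equality only for the Euclidean one.

Wu \cite{Wu} found an obstruction of a metric kind. The Urysohn width $U_1(X)$ of a compact metric space is the infimum of those $r$ for which $X$ has a continuous map to a graph with all fibers of diameter at most $r$. For a disconnected surface we take the maximum over the components. With its parameters optimized, \cite[Theorem 1.1]{Wu} says that $U_1(\p N)\le 9\pi/H_0$ if $N^3$ is compact, $R\ge0$, $H\ge H_0>0$, and $\p N$ is simply connected. We remove the topological hypothesis and bring the constant within a factor $4/3$ of the best possible.

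\begin{theorem}\label{fillin}
Let $(N^3,\p N,g)$ be a compact manifold, orientable or not, with $R\ge0$ and $H>0$. Then $U_1(\p N,H^2g)\le 8\pi/3$. In particular, if $H\ge H_0>0$, then in the induced metric
\[
U_1(\p N)\le\frac{8\pi}{3H_0}.
\]
\end{theorem}

For comparison, take $H_0=2$. Wu's bound is then $9\pi/2\approx14.1$, ours is $4\pi/3\approx4.19$, and the boundary of the unit ball has width $\pi$. For spheres one can also obtain the bound $12$, by combining Gromov's estimate of the hyperspherical radius (\cite{Gr19}, see also \cite{Bar}) with a theorem of Guth \cite{Gu}. That route does not extend to all genera, since Guth also constructed surfaces of bounded hyperspherical radius and arbitrarily large width. The width estimates in \cite{LM,WZ,OAI} concern the 3-manifold in its own distance, whereas here distances are measured inside $\p N$.

By a theorem of Hijazi and Montiel \cite{HM}, a fill-in gives a spectral gap for the Dirac operator of the boundary. We use this, together with stable free boundary disks, to reduce Theorem \ref{fillin} to the following result on surfaces. If $h$ is a metric on a sphere or a projective plane, let $\lambda(h)>0$ be the least absolute value of a Dirac eigenvalue of its universal cover.

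\begin{theorem}\label{2d}
Every Riemannian 2-sphere or projective plane $(S,h)$ satisfies
\[
\lambda(h)\,U_1(S,h)\le\frac{4\pi}{3}.
\]
\end{theorem}

We expect that Theorem \ref{fillin} holds with $2\pi$ in place of $8\pi/3$. We have not proved this in general. We do obtain the optimal bound for three classes of boundary metrics, with no further assumption on the fill-in. Let $g_0$ be the metric of the unit sphere $\Sph^2$.

\begin{theorem}[Sharp width estimate]\label{sharp}
There is $\eps_0>0$ with the following property. Let $N^3$ be compact and connected, with $R\ge0$ and $H\ge2$. Suppose that $\p N$ is a sphere whose induced metric satisfies one of these conditions:
\begin{enumerate}
\item[(a)] it is invariant under a nontrivial circle action;
\item[(b)] it has positive curvature and an isometric involution without fixed points;
\item[(c)] up to scale, it is isometric to $V^2g_0$ with $\|V-1\|_{C^{10}}\le\eps_0$.
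\end{enumerate}
Then $U_1(\p N)\le\pi$, with equality if and only if $N$ is the Euclidean unit ball.
\end{theorem}

To prove Theorem \ref{2d} we find many short conformal circles, by averaging as in Pu's inequality \cite{Pu}. We assemble them into a map to a tree using Helly's theorem and a duality theorem of Seymour and Thomas \cite{SeT}. Cutting a sphere by planes through a well chosen point of the ball is an idea from the separator theorem of Miller, Teng, Thurston and Vavasis \cite{MTTV}.

\section{2D results}

Mean curvature is the trace of the second fundamental form, so that the boundary of the unit ball $\B^3\subset\R^3$ has $H=2$. Unless stated otherwise, integrals and differential operators on $\Sph^2$ refer to $g_0$. We write $m(V)$ for the mean value of a function $V$.

Let $\Dir$ be the Dirac operator of $g_0$. The Dirac operator of $h=V^2g_0$ sends $V^{-1/2}\psi$ to $V^{-3/2}\Dir\psi$. Hence $\lambda(h)\ge1$ if and only if
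\begin{equation}\label{gap}
\int_{\Sph^2}V|\psi|^2\le\int_{\Sph^2}V^{-1}|\Dir\psi|^2\qquad\text{for all smooth spinors }\psi.
\end{equation}
This condition is preserved when $V$ is decreased. Agricola and Friedrich \cite{AF} obtained eigenvalue bounds by using a Killing spinor as a test spinor. We add a correction term to it.

\begin{lemma}\label{circles}
Let $h=V^2g_0$ have $\lambda(h)\ge1$. Then $m(V)\le1$, with equality only if $V\equiv1$. Moreover, every interior point of $\B^3$ lies on a plane that cuts $\Sph^2$ in a circle of $h$-length at most $2\pi$.
\end{lemma}

\begin{proof}
Take $\psi_0$ with $|\psi_0|=1$ and $\nabla_X\psi_0=-\frac12X\cdot\psi_0$, so that $\Dir\psi_0=\psi_0$. In dimension two $\sum_ie_i\cdot X\cdot e_i=0$ for every vector $X$. So $\Dir(\nabla u\cdot\psi_0)=-(\Delta u)\psi_0$ for every real function $u$. Put $m=m(V)$, solve $-\Delta u=V-m$, and let
\[
\psi=m\psi_0+\nabla u\cdot\psi_0 .
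\]
Then $\Dir\psi=V\psi_0$ and $|\psi|^2=m^2+|\nabla u|^2$. Now \eqref{gap} reads $\int V(m^2+|\nabla u|^2)\le\int V$, which proves the first statement.

M\"obius transformations of $\Sph^2$ extend to projective transformations of $\B^3$, and these act transitively on the interior. Given an interior point $a$, choose such a $\phi$ with $\phi(0)=a$, and write $\phi^*h=V_\phi^2g_0$. The images of the great circles under $\phi$ are the circles cut out by planes through $a$. Their average $h$-length is $2\pi m(V_\phi)\le2\pi$.
\end{proof}

The next lemma produces the maps to trees.

\begin{lemma}\label{tree}
Let $X$ be a closed connected Riemannian surface. Let $O_t\subset X$ be open sets indexed by the vertices of a finite rooted tree, with $O_t=X$ exactly when $t$ is the root. Suppose that the sets $O_s$, for $s$ a child of $t$, are disjoint subsets of $O_t$. Then
\[
U_1(X)\le\max_t\diam\Theta_t,\qquad\text{where}\quad\Theta_t=\overline{O_t}\setminus\bigcup_{s\text{ child of }t}O_s .
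\]
\end{lemma}

\begin{proof}
For a vertex $t$ of depth $k\ge1$, let $f_t(x)$ be the number $\eps^{-1}d(x,X\setminus O_t)-k+1$ truncated to $[0,1]$. If $f_t(x)>0$, then $f_s(x)=1$ at each non-root ancestor $s$ of $t$, and $f_s(x)=0$ whenever $s$ and $t$ are incomparable. So $(f_t)_t$ maps $X$ continuously into a copy of the tree inside a cube.

On a given fiber, let $t$ be the deepest vertex with $f_t>0$, or the root if there is none, and let $k$ be its depth. A point of the fiber lies in $O_t$. If it lies in $O_s$ for a child $s$, then it is within $k\eps$ of $\p O_s\subset\Theta_t$. Thus the fiber is within $k\eps$ of $\Theta_t$. Let $\eps\to0$.
\end{proof}

For a graph with positive edge weights and a set $E$ of vertices, let $L(E)$ be the total weight of the edges from $E$ to its complement. We use the duality theorem and the bond carving theorem of Seymour and Thomas in the following combined form. They are stated in \cite{SeT} for integer weights; real weights follow by rounding and scaling.

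\begin{theorem*}[{\cite[Sections 4 and 5]{SeT}}]
Let $G$ be a finite 2-connected weighted graph with $L(\{v\})<W$ for every vertex $v$. Then one of the following holds.
\begin{enumerate}
\item[(i)] There is a tree whose leaves are the vertices of $G$ and whose other vertices have degree three, such that each edge of the tree splits the leaves into two sets that are connected in $G$ and have $L<W$.
\item[(ii)] For each $E$ with $L(E)<W$, one can declare exactly one of $E$ and its complement to be \emph{small}, in such a way that single vertices are small and no three small sets, distinct or not, cover all the vertices.
\end{enumerate}
\end{theorem*}

\begin{proof}[Proof of Theorem \ref{2d}]
Scale so that $\lambda(h)=1$, and write the universal cover as $(\Sph^2,V^2g_0)$. Lengths and distances refer to this metric. Fix $W>8\pi/3$ and $0<\delta<W/2$. We show that $U_1(S)\le W/2$. Call a plane \emph{short} if it misses the origin and cuts $\Sph^2$ in a circle of length less than $3W/4$. Note that $3W/4>2\pi$.

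\textit{Step 1.} We divide $\Sph^2$ into cells.

Choose a triangulation by convex $g_0$-geodesic triangles, so fine that the triangles containing any given point $x$ have total perimeter less than $\delta$. Call their union the star of $x$. For $x\in\Sph^2$, choose an open half-space $A_x\ni x$, bounded by a short plane, such that $A_x\cap\Sph^2$ lies in the star of $x$.

For an interior point $a\in\B^3$, choose an open tetrahedron $A_a\ni a$ whose closure misses $\Sph^2$ and whose four faces lie in short planes. To find one, take a generic small tetrahedron around $a$ and flatten it towards the plane given by Lemma \ref{circles}. All four face planes converge to that plane.

Finitely many of the sets $A_x$ and $A_a$ cover the closed ball. Let $\mathcal P$ be the finite set of their bounding planes, and let $C$ be the union of the corresponding circles. Since $C$ contains no great circle, we can cut each triangle into a fan of thin triangles, each containing as little of the length of $C$ as we like. Make this amount smaller than $\delta$ and smaller than the length of each circle.

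The edges of the thin triangles form a 2-connected plane graph, and each circle meets it in at least two points. So the graph stays 2-connected when $C$ is added. Its faces, which we call cells, are closed disks of diameter less than $\delta$. The dual graph $G$ is also 2-connected, and we weight its edges by length. We identify a set $E$ of vertices of $G$ with the union of its cells, so that $L(E)$ is the length of $\p E$. Any union of cells in one thin triangle has $L<2\delta<W$.

\textit{Step 2.} We show that alternative (ii) is impossible. Suppose that it holds. Then
\begin{equation}\label{union}
E_1,E_2\text{ small},\quad E\subset E_1\cup E_2,\quad L(E)<W\quad\Longrightarrow\quad E\text{ small},
\end{equation}
since otherwise $E_1$, $E_2$ and the complement of $E$ would be three small sets covering $\Sph^2$. Adding one cell at a time, we see that thin triangles are small. Adding thin triangles in order, we see that the original triangles are small. Hence the stars are small, and so are the chosen caps $A_x\cap\Sph^2$.

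We claim that four small sets $E_1,\dots,E_4$ with $L(E_i)<3W/4$ cannot cover $\Sph^2$. Suppose that they do. Counting edges gives
\[
L(E_i\setminus E_j)+L(E_j\setminus E_i)\le L(E_i)+L(E_j).
\]
So if two of the sets share cells, these cells can be removed from one of them without increasing $L$. That set remains small by \eqref{union}. We may therefore assume that the $E_i$ partition the cells. An edge between two different parts lies on the boundary of exactly two of the sets $E_1\cup E_j$, $j=2,3,4$. Hence
\begin{equation}\label{four}
\sum_{j=2}^4L(E_1\cup E_j)=\sum_{i=1}^4L(E_i)<3W .
\end{equation}
Thus some $E_1\cup E_j$ has $L<W$. By \eqref{union} both it and its complement are small, a contradiction. This proves the claim.

For each plane in $\mathcal P$, call the closed half-space whose cap is not small its large side. By the claim, any four large sides contain a common cell. By Helly's theorem, some point $b$ of the closed ball lies in all the large sides. The point $b$ is in none of the chosen half-spaces $A_x$, because their caps are small. So $b$ lies in a chosen tetrahedron $A_a$. The four large sides of its faces then intersect in $\overline{A_a}$, which contains no cell. This is a contradiction.

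\textit{Step 3.} We finish the proof when $S$ is a sphere.

Take the tree given by alternative (i). By planar duality, each of its edges corresponds to a Jordan curve of length less than $W$. Root the tree at a vertex of degree three, or at the midpoint of an edge. For a non-root vertex $t$, let $O_t$ be the interior of the union of the cells below $t$. This is an open disk bounded by one of the Jordan curves.

If $t$ is a leaf, then $\Theta_t$ is a cell. If $t$ is a midpoint, then $\Theta_t$ is one curve. Otherwise $\Theta_t$ is the union of the three curves belonging to the edges at $t$, and each of its points lies on at least two of them. So any two of its points lie on a common curve. In all cases $\diam\Theta_t\le W/2$, and Lemma \ref{tree} applies.

\textit{Step 4.} We treat the projective plane $S=\Sph^2/\{\pm1\}$, where $V$ is even.

Let $\Gamma\subset\Sph^2$ be the preimage of a shortest noncontractible loop. It is a Jordan curve, and each of its arcs of length at most $|\Gamma|/2$ is minimizing. Lemma \ref{circles} at the origin gives $|\Gamma|\le2\pi$. We may assume that $\delta<|\Gamma|/2$.

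Call an open disk bounded by one of the curves in Step 3 \emph{heavy} if it contains a closed half of $\Gamma$. At most one side of each curve is heavy, and the interior of a cell is not heavy. If some curve has no heavy side, root the tree at the midpoint of its edge. Otherwise, direct every edge to its heavy side and root the tree at a sink, which has degree three. In both cases no non-root $O_t$ is heavy. For these disks we claim that
\begin{equation}\label{arc}
d(y,z)\le W/2\qquad\text{for }y\in\Gamma\cap\overline{O_t}\text{ and }z\in\p O_t .
\end{equation}
This is clear if $y\in\p O_t$. Otherwise, the component of $\Gamma\cap O_t$ through $y$ is a minimizing arc with endpoints on $\p O_t$. Together with an arc of $\p O_t$ through $z$, it forms a closed curve no longer than $\p O_t$. This proves \eqref{arc}.

Let $\Omega$ be a component of $\Sph^2\setminus\Gamma$. It projects injectively to $S$. Apply Lemma \ref{tree} to the images of the sets $O_t\cap\Omega$, assigning $S$ to the root. It suffices to bound the diameter of the image of $\Theta_t\cup(\Gamma\cap\overline{O_t})$ in $S$. The images of $\Theta_t$ and of $\Gamma$ each have diameter at most $W/2$. So consider $y\in\Gamma\cap\overline{O_t}$ and $z\in\Theta_t$.

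If $t$ is a leaf, the two points lie in one cell. If $t$ is a midpoint root, \eqref{arc} applies to one of its children. If $t$ is a non-root vertex of degree three, then $y\in\overline{O_s}$ for a child $s$, and $z\in\p O_s\cup\p O_t$. So \eqref{arc} applies to $s$ or to $t$. Finally let $t$ be the sink, and number the three disks below it so that $z\in\p O_1\cap\p O_2$. The complement of $\overline{O_3}$ is heavy, so $y$ or $-y$ lies in $\overline{O_1}\cup\overline{O_2}$, and \eqref{arc} applies to that point. Thus $U_1(S)\le W/2$.
\end{proof}

\section{3D results}

In this section $N$ is as in Theorem \ref{fillin} and is connected. We put $h=(H/2)^2g$ on $\p N$, and our aim is to show that $U_1(\p N,h)\le4\pi/3$. In our normalization, the theorem of Hijazi and Montiel reads as follows.

\begin{theorem*}[\cite{HM}]
Let $(X^3,g)$ be a compact spin manifold with $R\ge0$ and $H>0$. Then the Dirac operator of $(\p X,(H/2)^2g)$, with the induced spin structure, has no eigenvalue in $(-1,1)$.
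\end{theorem*}

Orientable 3-manifolds are spin. So this theorem and Theorem \ref{2d} already settle the case of boundary spheres, after passing to the orientation cover if necessary. For the general case we need a more flexible version.

\begin{lemma}\label{spectral}
Let $(X^3,g)$ be a compact connected spin manifold, and let $w>0$ be a smooth function on $\p X$. Suppose that for all smooth $\varphi$,
\begin{equation}\label{Q}
Q(\varphi):=\int_X\big(8|\nabla\varphi|^2+R\varphi^2\big)+2\int_{\p X}(H-w)\varphi^2\ge0 .
\end{equation}
Then the Dirac operator of $(\p X,(w/2)^2g)$ has no eigenvalue in $(-1,1)$.
\end{lemma}

\begin{proof}
A first eigenfunction $u>0$ of $Q$ satisfies $-8\Delta u+Ru\ge0$ in $X$ and $4\p_\nu u+Hu=wu$ on $\p X$. So $\bar g=u^4g$ has $\bar R\ge0$ and $\bar H=u^{-2}w$. On $\p X$ we have $\bar H^2\bar g=w^2g$, and the theorem above applies.
\end{proof}

Let $D\subset N$ be a connected two-sided stable free boundary minimal surface with $\p D\neq\emptyset$. Write $K$ for its Gauss curvature and $k$ for the geodesic curvature of $\p D$. The stability inequality, the Gauss equation and $R\ge0$ give (see \cite{Am})
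\begin{equation}\label{stable}
\int_D\big(|\nabla\varphi|^2+K\varphi^2\big)+\int_{\p D}(k-H)\varphi^2\ge0\qquad\text{for all }\varphi .
\end{equation}
Taking $\varphi=1$ shows that $D$ is a disk and that $\p D$ has $h$-length at most $\pi$.

\begin{lemma}\label{disks}
There are finitely many disjoint embedded stable free boundary minimal disks $D_j\subset N$ whose boundaries cut $\p N$ into spheres with holes and projective planes with holes.
\end{lemma}

\begin{proof}
First let $N$ be orientable, and let $n$ be the sum of the genera of the components of $\p N$. We may assume $n\ge1$. The image of $\p:H_2(N,\p N;\Z)\to H_1(\p N;\Z)$ has rank $n$. Only finitely many classes in $H_1(\p N;\Z)$ are represented by closed curves of $h$-length at most $\pi$. So we can choose $\beta\in H_2(N,\p N;\Z)$ such that $\p\beta$ is not in the real span of any $n-1$ of these classes.

Minimize area in the class $\beta$. Since $H>0$, a minimizer is a sum, with multiplicities, of disjoint smooth properly embedded two-sided stable free boundary minimal surfaces \cite{Fe,Gt}. By \eqref{stable}, the components with boundary are disks whose boundaries have $h$-length at most $\pi$. By the choice of $\beta$, these disjoint curves span a space of dimension at least $n$ in $H_1(\p N;\R)$. Hence their complement is planar.

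A regular neighborhood of $\p N\cup\bigcup_jD_j$ is a union of punctured handlebodies, attached to the rest of $N$ along spheres. So for each boundary component $\Sigma$, the image of $\pi_1(\Sigma)$ in $\pi_1(N)$ is free.

Now let $N$ be nonorientable, with orientation cover $\hat N$. We use the equivariant loop theorem of Meeks and Yau (\cite{MY80,MY81}; see \cite{MY82} for mean convex boundary). It gives a finite family of disjoint embedded stable free boundary minimal disks in $\hat N$, invariant under the deck involution, whose boundaries normally generate the kernel of $\pi_1(\Sigma)\to\pi_1(\hat N)$ for each component $\Sigma$ of $\p\hat N$.

Cut $\Sigma$ along these curves and cap off the pieces. The fundamental group of each resulting closed surface injects into the image of $\pi_1(\Sigma)$, which is free by the orientable case. So each of these surfaces is a sphere. By Brouwer's theorem the deck involution preserves none of the disks. They therefore descend to the required family in $N$.
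\end{proof}

We next insert long necks at these disks. The idea of smoothing a metric with bounded errors on a thin set, and absorbing the errors conformally, comes from Miao \cite{Mi}.

\begin{lemma}\label{necks}
There are a metric $g'$ on $N$ and a function $w>0$ on $\p N$, with $h'=(w/2)^2g'$ as close to $h$ in $C^0(\p N)$ as we like, such that the following hold.
\begin{enumerate}
\item Near each $D_j$ we have $g'=g|_{D_j}+dt^2$, and $w$ is independent of $t$. The curve $\p D_j$ has $h'$-length at most $\pi$.
\item For $T>0$, form $N_T$ by inserting the product $D_j\times[-T,T]$ at each $D_j$, and extend $w$ independently of $t$. Then \eqref{Q} holds on $N_T$ and on its orientation cover.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend the unit normal of $D_j$ to a vector field tangent to $\p N$. Its flow gives coordinates $(x,t)\in D_j\times(-t_0,t_0)$, with $g=g|_{D_j}+dt^2$ at $t=0$. Fix a smooth nondecreasing function $\tau$ that vanishes near $0$ and has $\tau(t)=t$ for $|t|\ge1$. For small $\eps,\eta>0$ put
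\[
g'_{ab}(x,t)=g_{ab}\big(x,\eta\tau(t/\eta)\big),\qquad w(x,t)=(1-\eps)H\big(x,\eta\tau(t/\eta)\big).
\]
Outside the union $Z_\eta$ of the collars $\{|t|\le\eta\}$, put $g'=g$ and $w=(1-\eps)H$. Then (1) holds, and $h'\to(1-\eps)^2h$ uniformly as $\eta\to0$.

As $\eta\to0$, the metrics $g'$ are bounded in $C^1$, so their mean curvatures are bounded. The only possibly unbounded term in their scalar curvature is
\[
\eta^{-1}\tau''(t/\eta)\,\big[(g^{ta}g^{tb}-g^{tt}g^{ab})\,\p_tg_{ab}\big]\big(x,\eta\tau(t/\eta)\big).
\]
At $t=0$ the bracket is $-2$ times the mean curvature of $D_j$, which vanishes. So the bracket is $O(\eta)$, and the scalar curvatures are bounded too. For fixed $\eps$, the form $Q$ of $(N,g',w)$ therefore satisfies
\[
Q(\varphi)\ge8\int_N|\nabla\varphi|^2+2\eps\int_{\p N}w\varphi^2-C\int_{Z_\eta}\varphi^2-C\int_{Z_\eta\cap\p N}\varphi^2\ge(c-C\eta^{1/2})\|\varphi\|_{H^1}^2 ,
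\]
with $c,C>0$ independent of $\eta$. Here we used H\"older's inequality and the embeddings of $H^1$ into $L^4(N)$ and $L^4(\p N)$.

The same estimate holds separately on each component of $N$ cut along the disks, because each component meets $\p N$ in a set of positive area. So for small $\eta$ these components contribute nonnegatively to $Q$ on $N_T$. On a neck, the scalar curvature is $2K$, the mean curvature is $k$, and $w\le H|_{\p D_j}$. Multiplying \eqref{stable} by $2$ and integrating in $t$, we see that the necks also contribute nonnegatively. The argument on the orientation cover is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fillin}]
Fix $r>4\pi/3$. It suffices to show that $U_1(\p N,h')\le r$ for the metrics $h'$ of Lemma \ref{necks}. Let $Y$ be one of the pieces in Lemma \ref{disks}. Attach a half-infinite cylinder to each of its boundary circles, and extend $h'$ independently of $t$. Call the resulting surface $Y_\infty$, and let $Y_T$ be the part in which the cylinders are cut off at $t=T$. The surface $\p N_T$ is the union of the $Y_T$, and the projection $Y_\infty\to Y$ is 1-Lipschitz.

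\textit{Step 1.} We close up $Y_\infty$ and keep the spectral gap.

On each end the metric has the form $\omega(s)^2(ds^2+dt^2)$. So $Y_\infty$ is conformally a sphere or projective plane $S$ with finitely many punctures. On the universal cover of $S$ the metric is $V^2g_0$, where $V$ is comparable to $1/|z|$ in a conformal coordinate $z$ at each puncture.

The preimage of $Y_T$ in $\Sph^2$ embeds isometrically in the boundary of the orientation cover of $N_T$. Its boundary circles generate its first homology and bound embedded disks in that cover. So the induced spin structure is bounding on each of these circles, and therefore agrees with that of $\Sph^2$. Since $T$ is arbitrary, Lemmas \ref{spectral} and \ref{necks} give \eqref{gap} for all spinors supported away from the punctures.

A cutoff function $\chi$ that rises from $0$ to $1$ on $\{\sigma\le|z|\le2\sigma\}$ can be chosen with $\int V^{-1}|\nabla\chi|^2=O(\sigma)$. Hence \eqref{gap} holds for every smooth spinor on $\Sph^2$. Choose a smooth conformal metric $h''\le h'$ on $S$ that equals $h'$ within distance $3r$ of $Y$. Then $\lambda(h'')\ge1$.

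\textit{Step 2.} We glue the maps on the pieces.

Theorem \ref{2d} gives a map $F_Y$ from $(S,h'')$ to a graph, whose fibers have diameter at most some $r'<r$. After collapsing very small disks around the punctures, we may assume that $F_Y$ is constant near each puncture. Choose $T$ so large that every $F_Y$ is constant on each boundary circle of $Y_T$.

If a fiber of $F_Y$ lies within distance $r$ of $Y$, then shortest paths between its points stay within $2r$ of $Y$. So its projection to $Y$ has diameter at most $r$. Any other fiber lies in a single component of $S\setminus Y$. Its part in $Y_T$ then projects into one curve $\p D_j$, which has diameter at most $\pi/2$. In particular, different punctures have different images.

For each $j$, identify the images of the two punctures belonging to $\p D_j$. The maps $F_Y|_{Y_T}$ then combine to a continuous map $F$ from $\p N_T$ to a graph. Each identification merges two fibers that project into the same curve. So the map $\Pi:\p N_T\to\p N$ that collapses the necks sends every fiber of $F$ to a set of $h'$-diameter at most $r$. Finally, $\Pi$ is a uniform limit of homeomorphisms $\Pi_i$, and the maps $F\circ\Pi_i^{-1}$ show that $U_1(\p N,h')\le r$.
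\end{proof}

\section{Sharp Width Estimate}

We start with the model case and with an elementary bound.

\begin{example}\label{round}
We have $U_1(\Sph^2,g_0)=\pi$. Indeed, a map from $\Sph^2$ to a graph lifts to a map into a finite tree, and a finite tree embeds in $\R^2$. By the Borsuk--Ulam theorem, some fiber contains a pair of antipodal points.
\end{example}

\begin{lemma}\label{radius}
For any Riemannian 2-sphere $S$ and any $p\in S$, we have $U_1(S)\le\max_qd(p,q)$.
\end{lemma}

\begin{proof}
By approximation we may take the metric to be analytic. The cut locus of $p$ is then a finite tree \cite{My}. Retract $S\setminus\{p\}$ onto it along the minimizing geodesics from $p$. Any two points sent to $q$ lie on a closed curve of length $2d(p,q)$. Since a tree is contractible, we can redefine the map in an arbitrarily small ball around $p$ to make it continuous on $S$. This increases the bound on the diameters arbitrarily little.
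\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $h$ now be the induced metric on $\p N$. Since $h\le(H/2)^2h$, the theorem of Hijazi and Montiel and \eqref{gap} give $\lambda(h)\ge1$. In each case we will find a conformal parametrization $h=V^2g_0$ with
\begin{equation}\label{goal}
U_1(\p N)\le\pi\,m(V).
\end{equation}
Lemma \ref{circles} then gives $U_1(\p N)\le\pi$. If equality holds, then $\p N$ is the unit sphere, and since $H\ge2$, the rigidity theorem of Shi and Tam \cite{ShT} shows that $N$ is the unit ball. The converse is Example \ref{round}.

\textit{Case (a).} Choose the parametrization so that the circle acts by rotations. The height function shows that $U_1$ is at most the largest diameter of a parallel. Let $a\in\B^3$ be the center of a parallel of largest diameter. The proof of Lemma \ref{circles} gives a M\"obius transformation $\phi$ and a plane through $a$ whose circle has length at most $2\pi m(V_\phi)$. So two opposite points of the parallel are joined by a path of length at most $\pi m(V_\phi)$.

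With an arbitrarily small loss, this path avoids the poles. Multiplying its longitude by a constant in $[0,1]$ does not increase its length. Hence any two points of the parallel are at distance at most $\pi m(V_\phi)$, which is \eqref{goal} for $V_\phi$.

\textit{Case (b).} Choose the parametrization so that the involution is $x\mapsto-x$. Some great circle has length at most $2\pi m(V)$. So a shortest noncontractible loop in the quotient lifts to a simple closed geodesic $\Gamma$ with $|\Gamma|\le2\pi m(V)$.

The rest is a standard argument (compare \cite{CC}). The nearby equidistant curves on either side of $\Gamma$ are shorter and strictly convex. Curve shortening flow moves them strictly monotonically away from $\Gamma$. In positive curvature no closed geodesic is disjoint from $\Gamma$, so they shrink to points by Grayson's theorem \cite{Gy}. This gives a map to an interval whose fibers are points or closed curves of length at most $|\Gamma|$, and \eqref{goal} follows.

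\textit{Case (c).} Up to rotations, the M\"obius transformations $\phi$ are parametrized by points $b$ of the open ball, in such a way that
\[
m(V_\phi)=\frac1{4\pi}\int_{\Sph^2}V(x)\,\frac{1-|b|^2}{|x-b|^2}\,dx .
\]
For $V=1$ this has a strict maximum at $b=0$, by the Cauchy--Schwarz inequality. For small $\eps_0$ it therefore has a local maximum near $0$. Reparametrize so that this maximum is at $0$. Differentiating in $b$ gives $\int Vx=0$. Since \eqref{goal} is scale invariant, we may assume that $V=1+v$, where $\|v\|_{C^{10}}$ is small and the spherical harmonic expansion $v=\sum_\ell v_\ell$ has $v_0=v_1=0$. Put $\eps=\|v\|_{C^1}$. Below, $c$ and $C$ are positive universal constants.

For $p\in\Sph^2$ and a unit vector $e\perp p$, let $e_\theta$ be $e$ rotated by $\theta$ about $p$, and put
\[
I(p,e)=\int_0^\pi v(p\cos s+e\sin s)\,ds,\qquad I_k(p,e)=\frac1{2\pi}\int_0^{2\pi}I(p,e_\theta)\exp(-ik\theta)\,d\theta .
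\]
The numbers $I_0$ and $|I_k|$ depend only on $p$, and are at most $\pi\eps$ in absolute value. We claim that for all $q$ and for $k=2,3$,
\begin{equation}\label{dist}
d_h(p,q)\le\pi+I_0(p)-|I_k(p)|+C\eps^2 .
\end{equation}
If $d_{g_0}(p,q)\le\pi-10\eps$, then $d_h(p,q)\le(1+\eps)(\pi-10\eps)\le\pi-2\pi\eps$, and \eqref{dist} holds.

Otherwise $q$ is the image of a vector $z$, with $|z|\le10\eps$, under the round exponential map at $-p$. Let $\rho_t$ be the one-parameter group of rotations that moves $-p$ along this geodesic, with $\rho_1(-p)=q$. The path $s\mapsto\rho_{s/\pi}(p\cos s+e_\theta\sin s)$ joins $p$ to $q$ and is $C\eps$-close to the meridian in $C^1$. By the first variation formula, its $h$-length is
\[
\pi-\langle z,e_\theta\rangle+I(p,e_\theta)+O(\eps^2).
\]
Average over $\theta$ with the nonnegative weight $1-\cos(k\theta+\arg I_k)$. The term containing $z$ drops out because $k\ge2$, and we get \eqref{dist}.

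Let $\mu=\max\{m(|I_2|),m(|I_3|)\}$. We have $m(I_0)=\pi m(v)=0$. So Lemma \ref{radius} and \eqref{dist}, averaged over $p$, give
\begin{equation}\label{gain}
U_1(\p N)\le\pi-\mu+C\eps^2 .
\end{equation}

It remains to compare $\eps^2$ with $\mu$. Regard $I_k$ as a function on the unit tangent bundle, which is $SO(3)$, and use invariant probability measures. The map $v\mapsto I_k$ is equivariant. By Schur's lemma, it multiplies the $L^2$ norm of every harmonic of degree $\ell$ by the same number $\sigma_{\ell,k}$. Evaluating on the standard orthonormal basis at the north pole gives, for $\ell\ge k$,
\[
\sigma_{\ell,k}=\sqrt{\frac{(\ell-k)!}{(\ell+k)!}}\;|J_{\ell,k}|,\qquad J_{\ell,k}=\int_0^\pi\sin^ks\;P_\ell^{(k)}(\cos s)\,ds,
\]
where $P_\ell$ is the Legendre polynomial. For odd $\ell\ge3$, integration by parts gives $J_{\ell,3}=2\ell(\ell+1)-4$. For even $\ell\ge2$ we use the classical expansion $P_\ell(\cos s)=\sum_{j\text{ even}}a_j\cos js$, in which $a_j\ge0$, $\sum a_j=1$ and $a_0=P_\ell(0)^2\le1/4$. It gives
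\[
J_{\ell,2}=\int_0^\pi\cos s\;P_\ell'(\cos s)\,ds=\pi\sum_jja_j\ge\frac{3\pi}2 .
\]
Thus $\max\{\sigma_{\ell,2},\sigma_{\ell,3}\}\ge c\ell^{-2}$ for all $\ell\ge2$.

The projection onto the $\ell$-th isotypic component of $L^2(SO(3))$ is convolution with $2\ell+1$ times a character, so its norm from $L^1$ to $L^2$ is at most $2\ell+1$. Therefore $\|v_\ell\|_{L^2}\le C\ell^3\mu$. By the Sobolev embedding $H^3\subset C^1$,
\[
\eps^2\le C\sum_{\ell\ge2}\ell^6\|v_\ell\|_{L^2}^2\le C\mu\sum_{\ell\ge2}\ell^9\|v_\ell\|_{L^2}\le C\mu\,\|v\|_{H^{10}} .
\]
For small $\eps_0$, \eqref{gain} now gives $U_1(\p N)\le\pi-\mu/2$, and \eqref{goal} follows.
\end{proof}

\begin{remark}
The best constant in Theorem \ref{fillin} lies between $2\pi$ and $8\pi/3$. The factor $4/3$ enters our proof only through \eqref{four}. The reduction in Section 3 loses nothing, so any improvement of the constant in Theorem \ref{2d} carries over to boundaries of every topological type.
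\end{remark}

\end{document}
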